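\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\hL}{\overline{\Lambda}{}}
\newcommand{\VL}{V\!\Lambda}
\newcommand{\VD}{V\mathrm{D}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Affine Forms and the Horizontal Degree Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vitagliano's theory of partial differential (PD) Hamiltonian systems rests on an isomorphism between affine forms on a fiber bundle and a class of ordinary differential forms. We give a short, coordinate free proof of this theorem in all degrees, with an explicit inverse. The proof uses one operator: the derivation that counts horizontal degree, minus a constant. The commutation rules of affine form calculus follow from the same formula. Short proofs of the PD Noether theorem and of the gauge reduction theorem are included.
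\end{abstract}
\maketitle

\section{Introduction}

Hamilton's equations are obtained by inserting the velocity of a curve into a $2$-form. In field theory the curve is replaced by a section of a bundle $\alpha:P\to M$ over an $n$-dimensional base, and its velocity by a first jet. Since first jets form an affine bundle, the object that receives them is naturally an affine map. In practice, however, one writes field equations with differential forms on $P$, which can be differentiated and pulled back. A dictionary between the two descriptions is therefore needed.

The first entry of the dictionary is classical. Affine maps from first jets to volume forms correspond to $n$-forms on $P$ that vanish on any two vertical vectors (see \cite[Proposition 2.1]{gimm}, and \cite{rw} for a treatment by linear algebra). Vitagliano introduced \emph{affine forms} of arbitrary degree and extended the correspondence to all of them \cite[Theorem 3.1]{v}. This is the basic theorem of his theory of \emph{partial differential} (\emph{PD}) \emph{Hamiltonian systems}. It supplies the differential of an affine form, and so it is needed even to define such a system. His proof expands a general form in a coframe adapted to a connection, reads off affinity, skew-symmetry and injectivity from the coefficients, and obtains surjectivity by comparing ranks. The later account \cite{v2} refers back to \cite{v} for details, and we know of no other proof in arbitrary degree.

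Here we replace the computation by the formula
\begin{equation}\label{Key}
i_\nabla=i_{H_\nabla}-(n-1),
\end{equation}
where $H_\nabla$ is the horizontal projector of a connection $\nabla$. On the forms in question, the right hand side is a projection, because $i_{H_\nabla}$ has only the eigenvalues $n-1$ and $n$. It is also affine in $\nabla$, because $i_K$ is linear in $K$. These two observations prove the theorem, with no coordinates and no rank count.

The ingredients are known. The field equations were written as $i_{H_\nabla}\omega=(n-1)\omega$ by de Le\'on, Mar\'in-Solano and Marrero \cite{lmm} (see also \cite[\S 2.6]{lms}), and the insertion of a connection into a form is discussed in \cite{emr}. For $(n+1)$-forms, the splitting into two components and the effect of changing the connection appear in \cite[\S 2]{lmmmr}. The fact that $i_{H_\nabla}$ counts horizontal degree is used in \cite{v} itself, after the isomorphism theorem, to derive a Leibniz rule. Our contribution is to take \eqref{Key} as the definition in all degrees and to deduce the isomorphism and the calculus from it.

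Section \ref{SecNot} fixes notation. Section \ref{SecAff} contains the definitions and the proof of the isomorphism theorem. In Section \ref{SecCalc} we obtain the commutation rules \cite[Theorem 4.2]{v}. Section \ref{SecPD} treats the PD Noether theorem and gauge reduction \cite[Proposition 6.2, Theorem 6.6]{v}, so that all three original theorems of \cite{v} are covered. The arguments of that section are the standard ones for closed forms (for reduction, compare \cite[\S 4.2]{g}), and we claim no novelty for them. Section \ref{SecEx} gives an example. No result of \cite{v} is used.

\section{Notations and Conventions}\label{SecNot}

Throughout, $\alpha:P\to M$ is a smooth fiber bundle, $n=\dim M\geq1$, and $A=C^\infty(P)$. Tensor products are over $A$. We write $\Lambda$ for the algebra of differential forms on $P$, and $\VD$ for the module of vertical vector fields. A form is \emph{horizontal} if $i_Y$ kills it for all $Y\in\VD$. Horizontal $p$-forms make up a module $\hL^p$, which is zero for $p>n$. The module of skew-symmetric $q$-linear forms on $\VD$ is $\VL^q$, and we regard elements of $\VL^q\otimes\hL^p$ as $\hL^p$-valued forms on $\VD$.

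An endomorphism $K$ of $TP$ acts on forms by
\[
(i_K\omega)(X_1,\ldots,X_r)=\sum_j\omega(X_1,\ldots,KX_j,\ldots,X_r).
\]
The operator $i_K$ is a derivation of degree $0$. It depends linearly on $K$, and $i_{\eta\otimes Y}\omega=\eta\wedge i_Y\omega$ for a $1$-form $\eta$ and a vector field $Y$.

A connection $\nabla$ in $\alpha$ is described by its horizontal projector $H_\nabla$, an idempotent endomorphism of $TP$ whose kernel is the vertical bundle $VP$. Connections form a nonempty affine space $C$ over $\hL^1\otimes\VD$, with $H_{\nabla+Z}=H_\nabla+Z$.

\section{Affine Forms on Fiber Bundles}\label{SecAff}

\subsection{The Horizontal Degree}

Let $\Lambda_p\subset\Lambda$ be the ideal generated by $\hL^p$, let $\Lambda_p^r$ be its part of degree $r$, and put $E_0^{p,q}:=\Lambda_p^{p+q}/\Lambda_{p+1}^{p+q}$.

A connection $\nabla$ splits $TP$ into two summands, and hence bigrades its exterior algebra of forms:
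\[
\phi_\nabla:\bigoplus_{q,p}\VL^q\otimes\hL^p\overset{\sim}{\longrightarrow}\Lambda,\qquad \rho\otimes\nu\longmapsto\widehat\rho\wedge\nu .
\]
Here $\widehat\rho$ is the extension of $\rho$ that vanishes whenever an argument is $\nabla$-horizontal. Forms in the image of $\VL^q\otimes\hL^p$ have \emph{type} $(q,p)$ and \emph{horizontal degree} $p$. The ideal $\Lambda_p$ is the sum of the types of horizontal degree at least $p$. The derivation $i_{H_\nabla}$ kills $1$-forms of type $(1,0)$ and fixes those of type $(0,1)$. Therefore
\begin{equation}\label{Count}
i_{H_\nabla}\text{ is multiplication by }p\text{ on forms of type }(q,p).
\end{equation}

The component of type $(q,p)$ of a form $\omega\in\Lambda_p^{p+q}$ can be read off without reference to $\nabla$. Put
\[
s_p(\omega)(Y_1,\ldots,Y_q):=i_{Y_q}\cdots i_{Y_1}\omega,\qquad Y_1,\ldots,Y_q\in\VD .
\]
These insertions send $\widehat\rho\wedge\nu$ to $\rho(Y_1,\ldots,Y_q)\nu$ if $\rho$ has degree $q$, and to zero if it has smaller degree. So $s_p$ inverts $\phi_\nabla$ on type $(q,p)$ and kills $\Lambda_{p+1}^{p+q}$. It thus gives a canonical isomorphism
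\begin{equation}\label{Gr}
E_0^{p,q}\simeq\VL^q\otimes\hL^p .
\end{equation}
In particular $s_n$ itself is an isomorphism, as $\Lambda_{n+1}=0$.

\subsection{Affine Forms}

We recall the definition of \cite[\S 3.2]{v}. For $q\geq0$ put $\ul\Omega^q:=\VL^q\otimes\hL^{n-1}$.

\begin{definition}
Let $k\geq0$. An \emph{affine $(k+1)$-form} is an $A$-affine map $\vartheta:C\to\VL^k\otimes\hL^n$ for which there is $\ul\vartheta\in\ul\Omega^{k+1}$ with
\begin{equation}\label{Lin}
\big(\vartheta(\nabla+\eta\otimes Y)-\vartheta(\nabla)\big)(Y_1,\ldots,Y_k)=(-1)^k\,\eta\wedge\ul\vartheta(Y,Y_1,\ldots,Y_k)
\end{equation}
for all $\nabla\in C$, $\eta\in\hL^1$ and $Y,Y_1,\ldots,Y_k\in\VD$. We call $\ul\vartheta$ the \emph{linear part} of $\vartheta$.
\end{definition}

The linear part is unique, since the wedge pairing $\hL^1\times\hL^{n-1}\to\hL^n$ is nondegenerate. Affine $(k+1)$-forms make up an $A$-module $\Omega^{k+1}$. Those with zero linear part are the constant maps, and form the submodule $\Omega_0^{k+1}=\VL^k\otimes\hL^n$. In degree zero one sets $\Omega^0:=\ul\Omega^0=\hL^{n-1}$, $\Omega^0_0:=0$ and $\ul\vartheta:=\vartheta$.

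\subsection{The Isomorphism Theorem}

\begin{thrm}[{\cite[Theorem 3.1]{v}}]\label{Main}
For each $q\geq0$, the two rows below are exact and are canonically isomorphic as sequences of $A$-modules:
\[
\begin{array}{ccccccccc}
0&\to&\Lambda_n^{q+n-1}&\to&\Lambda_{n-1}^{q+n-1}&\to&E_0^{n-1,q}&\to&0\\[3pt]
&&\big\downarrow{\scriptstyle\iota_0}&&\big\downarrow{\scriptstyle\iota}&&\big\downarrow{\scriptstyle\ul\iota}&&\\[3pt]
0&\to&\Omega_0^q&\to&\Omega^q&\to&\ul\Omega^q&\to&0 .
\end{array}
\]
\end{thrm}

\begin{proof}
For $q=0$ the two rows coincide, so let $q=k+1\geq1$. Take for $\iota_0$ and $\ul\iota$ the isomorphisms \eqref{Gr}. For $\omega\in\Lambda_{n-1}^{k+n}$ and $\nabla\in C$ put
\[
\ul\omega:=s_{n-1}(\omega),\qquad i_\nabla\omega:=i_{H_\nabla}\omega-(n-1)\omega .
\]
The form $\omega$ has just two components, of types $(k+1,n-1)$ and $(k,n)$. The first is $\phi_\nabla(\ul\omega)$, and by \eqref{Count} the second is $i_\nabla\omega$:
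\begin{equation}\label{Split}
\omega=\phi_\nabla(\ul\omega)+i_\nabla\omega .
\end{equation}
Define $\iota(\omega)(\nabla):=s_n(i_\nabla\omega)$. This is $A$-linear in $\omega$ and involves no choices.

Since $i_K$ is linear in $K$, we have $i_{\nabla+Z}\omega-i_\nabla\omega=i_Z\omega$, so $\iota(\omega)$ is affine. For $Z=\eta\otimes Y$ this difference is $\eta\wedge i_Y\omega$. Inserting $Y_1,\ldots,Y_k$ turns it into $(-1)^k\eta\wedge\ul\omega(Y,Y_1,\ldots,Y_k)$, which is \eqref{Lin}. Hence $\iota(\omega)$ is an affine form with linear part $\ul\omega$, and the right square commutes. The left square commutes because $i_\nabla\omega=\omega$ for $\omega\in\Lambda_n$.

Finally, fix $\nabla$. An affine form $\vartheta$ is determined by its linear part and its value at $\nabla$. By \eqref{Split}, these two data are the two components of any preimage of $\vartheta$, and the components of a form can be prescribed freely. So $\vartheta$ has exactly one preimage,
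\[
\iota^{-1}(\vartheta)=\phi_\nabla\big(\ul\vartheta+\vartheta(\nabla)\big).
\]
The top row is exact by definition, and hence so is the bottom one.
\end{proof}

\begin{remark}
These are the isomorphisms of \cite{v}, where $\iota(\omega)(\nabla)$ is defined as the component of type $(k,n)$ of $\omega$.\footnote{The insertions defining $\iota_0$ are printed there in the opposite order. Our order is the one that agrees with the coordinate formula given there and makes the diagram commute.} The first summand in \eqref{Split} vanishes on $k$ vertical and $n$ horizontal vectors. Thus, if $c:T_{\alpha(y)}M\to T_yP$ is the horizontal lift of $\nabla$ at $y$, the value of $\iota(\omega)(\nabla)$ at $y$ is
\begin{equation}\label{Eval}
(\xi_1,\ldots,\xi_k;v_1,\ldots,v_n)\longmapsto\omega_y(\xi_1,\ldots,\xi_k,cv_1,\ldots,cv_n),
\end{equation}
with $\xi_j\in V_yP$ and $v_j\in T_{\alpha(y)}M$. It depends on $\nabla$ only through the first jet $c$.
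\end{remark}

From now on we identify $\Omega=\bigoplus_q\Omega^q$ with $\Lambda_{n-1}$, and $\Omega_0=\bigoplus_q\Omega_0^q$ with $\Lambda_n$. Formula \eqref{Key} defines $i_\nabla:\Omega\to\Omega_0$ in every degree. It is zero on $\Omega^0$ by \eqref{Count}.

\section{Affine Form Calculus}\label{SecCalc}

Let $Y$ be a vertical and $X$ a projectable vector field on $P$. The ideal $\Lambda_p$ is locally generated by pull-backs of $p$-forms on $M$. So the derivations $d$, $i_Y$ and $L_X$ preserve it, and they act on $\Omega$ and $\Omega_0$.

The \emph{horizontal differential} $d_\nabla$ is the Lie derivative along $H_\nabla$, which by definition is $i_{H_\nabla}d-d\,i_{H_\nabla}$. The Fr\"olicher--Nijenhuis bracket of an endomorphism $K$ with a vector field is $[\![K,X]\!]=-L_XK$ (see \cite[\S 8]{kms}).

\begin{thrm}[{\cite[Theorem 4.2]{v}}]
As operators $\Omega\to\Omega_0$,
\[
[i_\nabla,d]=d_\nabla,\qquad[i_\nabla,i_Y]=0,\qquad[i_\nabla,L_X]=i_{[\![H_\nabla,X]\!]} .
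\]
\end{thrm}

\begin{proof}
The constant in \eqref{Key} drops out of every commutator, so we may replace $i_\nabla$ by $i_H$, where $H=H_\nabla$. The first identity is then the definition of $d_\nabla$. The definition of $i_H$ gives $[i_H,i_Y]=-i_{HY}$, and $HY=0$. The third identity is the product rule $L_X(i_H\omega)=i_{L_XH}\omega+i_HL_X\omega$.
\end{proof}

\section{PD Hamiltonian Systems}\label{SecPD}

\subsection{PD Hamilton Equations and Noether Currents}

By \eqref{Gr}, applied successively for $p=0,\ldots,n-2$, an $(n+1)$-form lies in $\Omega^2$ iff it is killed by the insertion of any three vertical vectors. For $\omega\in\Omega^2$ and $y\in P$ put
\begin{align*}
D^\omega_y&:=\{\xi\in V_yP\;|\;i_\xi\omega_y=0\},\\
\ul D^\omega_y&:=\{\xi\in V_yP\;|\;i_{\xi'}i_\xi\omega_y=0\text{ for all }\xi'\in V_yP\}.
\end{align*}
The vector fields with values in $D^\omega$ and in $\ul D^\omega$ form the modules $\ker\omega\subset\ker\ul\omega$.

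\begin{definition}
A \emph{PD prehamiltonian system} is a closed $\omega\in\Omega^2$. It is \emph{PD Hamiltonian} if $\ker\ul\omega=0$. A local section $\sigma$ of $\alpha$ \emph{solves the PD Hamilton equations} if the affine form $\omega$ vanishes on the first jet of $\sigma$ at every point.
\end{definition}

By \eqref{Eval}, $\sigma$ is a solution iff
\begin{equation}\label{Ham}
\omega(\xi,T\sigma\,v_1,\ldots,T\sigma\,v_n)=0
\end{equation}
for all $x$ in its domain, all $\xi\in V_{\sigma(x)}P$ and all $v_1,\ldots,v_n\in T_xM$.

\begin{prop}[{\cite[Proposition 6.2]{v}}]
Suppose $i_Y\omega=df$ with $Y\in\VD$ and $f\in\Omega^0$. Then $\sigma^*f$ is closed for every solution $\sigma$.
\end{prop}

\begin{proof}
We have $d\sigma^*f=\sigma^*(i_Y\omega)$, which vanishes by \eqref{Ham}.
\end{proof}

\subsection{Gauge Reduction}

Let $\omega$ be PD prehamiltonian. The hypotheses of \cite[\S 6.2]{v} are as follows. The distribution $\ul D^\omega$ has constant rank and $\ker\omega=\ker\ul\omega$, so that $D^\omega=\ul D^\omega$. Its leaves form a bundle $\wt\alpha:\wt P\to M$, and the quotient map $\mathfrak p:P\to\wt P$ is a smooth bundle. Thus $\mathfrak p$ has connected fibers, $\alpha=\wt\alpha\circ\mathfrak p$, and $\ker T\mathfrak p=D^\omega=\ul D^\omega$.

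\begin{thrm}[{\cite[Theorem 6.6]{v}}]
There is exactly one form $\wt\omega$ on $\wt P$ with $\mathfrak p^*\wt\omega=\omega$. It is a PD Hamiltonian system, with $\ker\wt\omega=\ker\ul{\wt\omega}=0$. A local section $\sigma$ of $\alpha$ is a solution for $\omega$ iff $\mathfrak p\circ\sigma$ is a solution for $\wt\omega$.
\end{thrm}

\begin{proof}
Choose local coordinates in which $\mathfrak p(w,z)=w$. The fields $\partial/\partial z^j$ kill $\omega$, so $\omega=\sum_I\omega_I\,dw^I$, and $d\omega=0$ gives $\partial\omega_I/\partial z^j=0$. Hence $\omega_y$ is the pull-back of a unique $(n+1)$-covector at $\mathfrak p(y)$, and this covector is locally constant as $y$ moves in a fiber. Fibers being connected, we obtain a unique smooth $\wt\omega$ with $\mathfrak p^*\wt\omega=\omega$. It is closed because $\mathfrak p^*$ is injective.

Each $T_y\mathfrak p$ is surjective and maps $V_yP$ onto $V_{\mathfrak p(y)}\wt P$. Therefore any three vertical vectors kill $\wt\omega$, that is, $\wt\omega\in\Omega^2$. If $\xi$ is vertical and $T\mathfrak p\,\xi\in\ul D^{\wt\omega}$, then $\xi\in\ul D^\omega=\ker T\mathfrak p$, so $\ul D^{\wt\omega}=0$. Lastly, for $\wt\sigma=\mathfrak p\circ\sigma$,
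\[
\omega(\xi,T\sigma\,v_1,\ldots,T\sigma\,v_n)=\wt\omega(T\mathfrak p\,\xi,T\wt\sigma\,v_1,\ldots,T\wt\sigma\,v_n).
\]
As $T\mathfrak p\,\xi$ runs through all vertical vectors at $\wt\sigma(x)$, equations \eqref{Ham} for $\sigma$ and for $\wt\sigma$ are equivalent.
\end{proof}

\section{An Example}\label{SecEx}

Formula \eqref{Key} is also convenient in coordinates. Let $P$ have coordinates $(x^i,q^a,p_a^i)$, put $d^nx:=dx^1\wedge\cdots\wedge dx^n$ and $d^{n-1}x_i:=i_{\partial/\partial x^i}d^nx$, and sum over repeated indices. For a function $h$ on $P$ consider
\[
\omega=dp_a^i\wedge dq^a\wedge d^{n-1}x_i-dh\wedge d^nx .
\]
Write $H_\nabla=dx^j\otimes\nabla_j$. The derivation $i_{H_\nabla}$ sends $df$ to $(\nabla_jf)\,dx^j$, and its action on $d^{n-1}x_i$ cancels the constant in \eqref{Key}. Hence
\[
i_\nabla\omega=\Big[\Big(\nabla_iq^a-\frac{\partial h}{\partial p_a^i}\Big)dp_a^i-\Big(\nabla_ip_a^i+\frac{\partial h}{\partial q^a}\Big)dq^a\Big]\wedge d^nx .
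\]
On the first jet of a section, the vanishing of the two coefficients is the system of de Donder--Weyl equations.

\end{document}
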